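\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Large volume fibred knots by counting cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that fibred knots in the three-sphere, of any fixed genus at least two, can be hyperbolic of arbitrarily large volume, together with their longitudinal surgeries.
It uses no pseudo-Anosov maps, curve complexes, or model manifolds.
\end{abstract}

\maketitle

\setcounter{section}{1}

This note gives a new proof of a theorem of Baker, Futer, Purcell, and Schleimer~\cite{BFPS}, which settled a question of Alan Reid.

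\begin{theorem}
\label{Thm:Main}
Given an integer $g \geq 2$ and a number $V > 0$, some knot $w \subset S^3$ satisfies all of the following.
\begin{enumerate}
\item
\label{Itm:Fibred}
The knot $w$ is fibred and has genus $g$.
\item
\label{Itm:Complement}
Its complement is hyperbolic, of volume greater than $V$.
\item
\label{Itm:Surgery}
Its longitudinal surgery is hyperbolic, of volume greater than $V$.
\end{enumerate}
\end{theorem}

The earlier proofs~\cite{BFPS, Oakley} obtain the volume either from bilipschitz models~\cite{BMNS} or from subsurface projections and the pants graph~\cite{Brock, CLM, MM}.
We take a variant of the knots of~\cite{BFPS} and exhibit their complements, and likewise their surgeries, as Dehn fillings of one manifold with more than $V$ cusps.
The fibres cut that manifold into products, which makes its hyperbolicity easy to check.
The sources of these ideas are discussed in Remark~\ref{Rem:Other}.

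\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $a_1, \ldots, a_{2g}$ be a chain of simple closed curves: consecutive curves cross once and all other pairs are disjoint.
A regular neighbourhood of the chain is an oriented surface $S$ of genus $g$ with one boundary component.
We write $t_c$ for the positive Dehn twist about a curve $c$, abbreviate $t_{a_i}$ to $t_i$, and compose from right to left.
Fix an integer $k$ so that $m = 4k$ exceeds $V$.
For $n \geq 1$, set
\begin{align*}
h      &= t_1 t_2 \cdots t_{2g}, \\
f_n    &= \left( t_3^{n} \, t_2^{-n} \right)^k, \\
\phi_n &= \left( f_n t_1 f_n^{-1} \right) t_2 \cdots t_{2g}.
\end{align*}

\begin{claim}
\label{Clm:Fibred}
There is a fibred knot $w_n \subset S^3$ with fibre $S$ and monodromy $\phi_n$.
\end{claim}

\begin{proof}
We use Hopf plumbing~\cite{Stallings}, in the following form~\cite[Section~2]{Etnyre}.
Suppose that $(R, \psi)$ is an open book for $S^3$, that the oriented surface $R'$ is $R$ with a band attached, and that the simple closed curve $c \subset R'$ crosses the cocore of the band once.
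Then $(R', t_c \psi)$ is an open book for $S^3$.

Starting from a disk, plumb with $c = a_{2g}, \ldots, a_2$ in turn.
This gives an open book $(S', t_2 \cdots t_{2g})$, where $S'$ is a regular neighbourhood of $a_2 \cup \cdots \cup a_{2g}$.
The surface $S$ is $S'$ with one more band, whose cocore meets $a_1$ once.
As $f_n$ is supported in $S'$, the cocore also meets $f_n(a_1)$ once.
The twist about $f_n(a_1)$ is $f_n t_1 f_n^{-1}$, so plumbing with this curve yields $(S, \phi_n)$.
\end{proof}

This gives~\eqref{Itm:Fibred}.
Let $\bar{S}$ be $S$ capped off with a disk, over which we extend all maps by the identity.
The exterior of $w_n$ and its longitudinal surgery are the mapping tori of $\phi_n$ on $S$ and on $\bar{S}$, respectively.
We treat them together: from now on $\Sigma$ is either $S$ or $\bar{S}$, and $i(\cdot, \cdot)$ is geometric intersection number in $\Sigma$.

Set $b = t_1(a_2)$.
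Since $t_1$ fixes $a_3$, we have
\begin{equation}
\label{Eqn:Word}
\phi_n = f_n \left( t_1 f_n^{-1} t_1^{-1} \right) h
       = \left( t_3^{n} \, t_2^{-n} \right)^k \left( t_b^{n} \, t_3^{-n} \right)^k h.
\end{equation}
List the twisting curves that precede $h$ in this word as
\[
(c_1, \ldots, c_m) =
( \underbrace{a_3, a_2, \ldots, a_3, a_2}_{2k}, \, \underbrace{b, a_3, \ldots, b, a_3}_{2k} ),
\]
and define $c_j$ for all $j \in \ZZ$ by the rule $c_{j+m} = h(c_j)$.
These curves do not depend on $n$.

\begin{claim}
\label{Clm:Curves}
The curves $c_j$ have two properties.
\begin{enumerate}
\item[(a)]
For every $j$ we have $i(c_j, c_{j+1}) > 0$.
\item[(b)]
If a simple closed curve $z \subset \Sigma$ has $i(z, c_j) = 0$ for every $j$, then $z$ is null-homotopic or parallel to $\bdy \Sigma$.
\end{enumerate}
\end{claim}

\begin{proof}
For $i < 2g$ the braid relation gives $t_i t_{i+1}(a_i) = a_{i+1}$, and hence $h(a_i) = a_{i+1}$, up to isotopy.
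As $g \geq 2$, we have $c_{m+1} = h(a_3) = a_4$.
So, up to order and powers of $h$, the consecutive pairs are
\[
(a_3, a_2), \quad (a_2, t_1(a_2)), \quad (t_1(a_2), t_1(a_3)), \quad (a_3, a_4).
\]
Each has intersection number one, proving~(a).
The $h$--orbit of $c_1 = a_3$ contains the whole chain.
The chain is in minimal position, and its complement is a disk or a collar of $\bdy \Sigma$.
This proves~(b).
\end{proof}

Let $M$ be the mapping torus of $h$, viewed as the quotient of $\Sigma \times \RR$ by $(p, s) \mapsto (h(p), s + m)$.
The curves $c_j \times \{j\}$ descend to a link in $M$ with $m$ components.
Let $N$ be its exterior.

\begin{claim}
\label{Clm:Hyp}
The interior of $N$ is hyperbolic, of finite volume.
\end{claim}

\begin{proof}
By Thurston's hyperbolisation theorem for Haken manifolds~\cite{ThurstonSurvey} (see also \cite[Section~1.7]{AFW}), a compact, orientable, irreducible three-manifold with non-empty toral boundary, whose incompressible tori are all boundary parallel, is either Seifert fibred or hyperbolic of finite volume.
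The first option cannot occur when there are at least four boundary components, as there are for $N$: a curve in the base cutting off two of them would give an incompressible torus that is not boundary parallel.
So it suffices to check the hypotheses.

Let $F_j$ be the part of the fibre at height $j$ that lies in $N$, and let $F = F_1 \cup \cdots \cup F_m$.
Cutting $N$ along $F$ gives $m$ \emph{blocks}, each homeomorphic to $\Sigma \times I$.
Each of the two faces of a block consists of a copy of some $F_j$ together with an annulus of $\bdy N$, the \emph{groove} along $c_j$.
As $c_j$ is essential, $F_j$ is $\pi_1$--injective in the adjacent blocks.
So $F$ is incompressible and, the blocks being irreducible, $N$ is irreducible.

Let $T \subset N$ be an incompressible torus, isotoped to meet $F$ transversely and in as few curves as possible.
By the usual innermost disk argument, none of these curves is null-homotopic.
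There is at least one, because $\pi_1(\Sigma)$ contains no $\ZZ^2$.
Thus $F$ cuts $T$ into annuli, each incompressible in its block.
By Waldhausen~\cite[Section~3]{Waldhausen}, such an annulus either \emph{returns} to the face where it started, and is parallel into that face, or \emph{crosses} the block, and is isotopic to a vertical annulus.

\smallskip
\noindent
\emph{Case 1: some annulus $A$ returns.}
Say its ends lie in $F_j$, and it is parallel to the annulus $A'$ in the face.
Then $A'$ contains the groove; otherwise $A' \subset F_j$, and pushing across $A'$ would reduce $T \cap F$.
So the ends of $A$ are isotopic in $\Sigma$ to $c_j$.
If a neighbour of $A$ in $T$ crossed its block, then its far end would be a curve isotopic to $c_j$ and disjoint from $c_{j-1}$ or $c_{j+1}$.
This contradicts Claim~\ref{Clm:Curves}(a).
Continuing around $T$, we find that every annulus returns to $F_j$ and encloses a groove along $c_j$.
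The innermost annulus above $F_j$ and the innermost annulus below $F_j$ have the same ends, so their union is $T$.
Each is parallel to its groove, so $T$ is boundary parallel.

\smallskip
\noindent
\emph{Case 2: every annulus crosses.}
Then a lift of $T$ to $\Sigma \times \RR$ passes through every integer height, in curves that are all isotopic in $\Sigma$.
The curve at height $j$ misses $c_j$.
By Claim~\ref{Clm:Curves}(b), we have $\Sigma = S$ and these curves are parallel to $\bdy S$.
So each annulus cuts off a collar of $\bdy S \times I$ from its block, and this collar misses the grooves.
The smallest such collars, one in each block, fit together to form a collar of $\bdy M$ bounded by $T$.
Again $T$ is boundary parallel.
\end{proof}

We now prove~\eqref{Itm:Complement} and~\eqref{Itm:Surgery}.
Adams~\cite{Adams} shows that each cusp of a finite volume hyperbolic three-manifold contributes at least $v_3 = 1.01\ldots$ to its volume.
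Hence
\[
\vol(N) > m > V.
\]

On the boundary torus of $N$ about $c_j$, let $\mu_j$ be the meridian and let $\lambda_j$ be the slope given by the fibre.
With suitable orientations, filling along $\mu_j + e \lambda_j$ amounts to cutting $M$ along that fibre and regluing by $t_{c_j}^{e}$~\cite{Lickorish}.
So filling along $\mu_j + e_j \lambda_j$, for $j = 1, \ldots, m$, produces a bundle whose monodromy, read in the direction of decreasing height, is $t_{c_1}^{e_1} \cdots t_{c_m}^{e_m} h$.
Taking $e_j = (-1)^{j+1} n$ and comparing with~\eqref{Eqn:Word}, we see that the mapping torus of $\phi_n$ on $\Sigma$ is a Dehn filling of $N$.

Thurston's hyperbolic Dehn filling theorem~\cite[Chapters~5 and~6]{ThurstonNotes} (see also~\cite{NZ}) says that, if on each filled cusp the slope leaves every finite set, then the fillings are eventually hyperbolic and their volumes converge to $\vol(N)$.
Thus, for all large $n$ and for both choices of $\Sigma$, the mapping torus of $\phi_n$ is hyperbolic of volume greater than $V$.
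For any such $n$ we may take $w = w_n$.
\end{proof}

\begin{remark}[Positivity and Seifert form]
\label{Rem:Enhance}
It is also shown in~\cite{BFPS} that $w$ can be taken strongly quasipositive, with the Seifert form of the torus knot $T(2, 2g+1)$.
Both properties follow from the proof above.
The fibre of $w_n$ is a plumbing of positive Hopf bands, so $w_n$ is already strongly quasipositive, by Rudolph~\cite[Proposition~4.2]{Rudolph}.

For the Seifert form, we replace $f_n$ by $(t_3^n \, t_x^{-n})^k$ and $b$ by $t_1(x)$.
Here $x \subset S'$ may be any simple closed curve with $i(x, a_1)$ and $i(x, a_3)$ positive, in both $S$ and $\bar{S}$.
Claim~\ref{Clm:Curves} still holds, since $i(x, t_1(x)) = i(x, a_1)^2$, and the rest of the proof is unchanged.

To choose $x$, let $Y \subset S'$ be a regular neighbourhood of $a_2 \cup t_4(a_3)$.
This is a one-holed torus; call its boundary $y$.
Suppose that $a$ is $a_1$ or $a_3$.
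Then $a$ cannot be isotoped off $Y$, as it crosses $a_2$ once.
Nor can it be isotoped into $Y$, whose homology is spanned by $[a_2]$ and $[a_3] \pm [a_4]$.
So $i(y, a) > 0$.
Set $x = t_y(a_3)$.
Since $i(a_3, a) = 0$, we have $i(x, a) = i(y, a_3) \, i(y, a) > 0$ by~\cite[Proposition~3.4]{FM}.

As $y$ is null-homologous, $x$ is homologous to $a_3$, and so $f_n$ acts trivially on $H_1(S)$.
Thus $\phi_n$ acts on $H_1(S)$ as does $h$, the monodromy of $T(2, 2g+1)$.
Finally, with suitable conventions, the Seifert form $\theta$ of a fibred knot with monodromy $\phi$ satisfies $\theta(u, v - \phi_* v) = u \cdot v$.
Since $1 - \phi_*$ is invertible, $\phi_*$ determines $\theta$.
\end{remark}

\begin{remark}[Other work]
\label{Rem:Other}
The device of conjugating one twist in the monodromy by a map of $S'$ is taken from~\cite{BFPS}, where it is phrased in terms of braids; Misev~\cite{Misev} had earlier varied a plumbing arc in this way.
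In~\cite{BFPS} the conjugating map is a high power of a fixed pseudo-Anosov map of a subsurface.
Here it is a fixed word in high powers of twists, so that every letter supplies a cusp.
The methods of~\cite{BFPS} also give a linear rate of growth for the volume, which our argument does not address.
Oakley~\cite{Oakley} extends parts~\eqref{Itm:Fibred} and~\eqref{Itm:Complement}, for large genus, to all closed oriented three-manifolds.

Filling a link with many components is a well-known source of large volume.
Brittenham~\cite{Brittenham} uses it for knots of free genus one, and Baker~\cite{Baker} for Berge knots.
The closest instance we know is due to Corbin Reid~\cite{CReid}, who drills alternating layers of two curves from a mapping torus and applies Adams' bound, in order to study links projecting to a fibre.
The cut-and-paste method of Claim~\ref{Clm:Hyp} is standard, and similar hyperbolicity criteria appear in~\cite[Proposition~3.10]{CReid}, in~\cite{CRY} for Seifert fibred spaces, and in~\cite[Theorem~5.4]{Huang} for hyperbolic bundles.
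The contribution of this note is the observation that, through~\eqref{Eqn:Word}, these methods suffice for Theorem~\ref{Thm:Main}.
\end{remark}

\end{document}
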